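# Conelike soap films span every tetrahedron with dihedral angles less than 120°

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huff constructed conelike soap films spanning a two-parameter family of tetrahedra with two planes of symmetry. We remove the symmetry assumption. A tetrahedron is spanned by an embedded film with six minimal triangles, nondegenerate corners, and four triple curves joining the vertices to one tetrahedral point if and only if all its dihedral angles are less than 120°. These films are minimal in the sense of Almgren. On a nonempty open set of tetrahedra they have least area among all surfaces separating the four faces.

## 1. Results

Let $T\subset\mathbb R^3$ be a closed solid tetrahedron with vertices $v_i$ and opposite faces $F_i$. Its *frame* $\Gamma$ is the union of its edges. Call $T$ **admissible** if all six dihedral angles are less than $120^\circ$.

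Let $T_0$ be a regular tetrahedron with centre $0$, vertices $u_i$ and frame $\Gamma_0$. Let $K_0$ be the union of the six triangles $S_{ij}=[0,u_i,u_j]$.

**Definition.** A *strictly conelike film* spanning $T$ is the image of an embedding $X:K_0\to T$ such that:

- $X$ maps the edges of $T_0$ onto those of $T$;
- on each closed triangle, $X$ is a $C^1$ immersion whose image is a minimal surface;
- the sheets meet at $120^\circ$ along the four curves $X([0,u_i])$.

### Previous results

Tetrahedra have five parameters up to similarity. If the vertices lie on the four rays $\mathbb R_+u_i$, the flat cone is a film and has least area among separating surfaces (Taylor [Ta], Lawlor–Morgan [LM1]).

Huff [Hu] treated the tetrahedra $T_{st}$ with vertices
$$(\pm s,0,-\tfrac12\sqrt{1-s^2-t^2}),\qquad (0,\pm t,\tfrac12\sqrt{1-s^2-t^2}).$$
He constructed conelike films by the Weierstrass representation and verified their angle conditions. His method needs both mirror symmetries, which make the triple curves planar. To my knowledge, this is still the best existence theorem for non-flat conelike films on tetrahedra.

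Minimizing area gives a film for every frame, but does not control its topology. Bellettini, Paolini and Pasquarelli [BPP] study non-separating surfaces of positive genus on elongated tetrahedra. Caselli and Lihn [CL] prove that the cone is the only Almgren minimal set spanning the regular frame, assuming regularity at the boundary. De Lellis and Glaudo [DG] classify minimizing cones along a straight wire.

### New results

**Theorem A.**

1. *A tetrahedron is spanned by a strictly conelike film if and only if it is admissible.*
2. *Every strictly conelike film $K$ is $(\mathbf M,0,\delta)$-minimal for some $\delta>0$, up to the frame. That is, $\mathcal H^2(K)\le\mathcal H^2(\varphi(K))$ for every Lipschitz map $\varphi$ that sends each edge into itself, sends some ball of radius $\delta$ into itself, and is the identity outside that ball.*

**Theorem B.** *If $3s^2+3t^2+2st<2$, Huff's film is the unique least-area partition of $T_{st}$ into four regions, one for each face. For every tetrahedron sufficiently close to such a $T_{st}$, every least-area partition is a strictly conelike film.*

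The tetrahedron $T_{st}$ is admissible exactly when $4s^2+3t^2<3$ and $3s^2+4t^2<3$. So Theorem A extends the existence statements in parts (1)–(3) of Huff's theorem, apart from their $120^\circ$ borderline, to the sharp five-parameter range. In Huff's remaining films some triple curves merge tangentially with the wire. We do not generalize those films; Theorem A shows that their frames span no strictly conelike film. We do not claim uniqueness for general $T$.

Local minimality along triple curves is due to Lawlor and Morgan [LM2]. Theorem A(2) also covers the tetrahedral point and the vertices. Along the way we prove that all least-area partitions of admissible tetrahedra are regular up to the frame, vertices included (Corollary 4.4).

### Method

We deform $T_0$ to $T$ and use a degree argument, in the spirit of Tomi–Tromba [TT]. Compactness comes from the density estimate of Ekholm–White–Wienholtz [EWW], adapted to graphs by Gulliver–Yamada [GY], and from a classification of boundary cones. The degree is defined by penalizing finitely many moments of the four regions. Passing from $C^1$ to $L^1$ minimality by penalization follows ideas of White [W1], Cicalese–Leonardi [CiL] and Acerbi–Fusco–Morini [AFM].

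## 2. Partitions

A *partition* $E=(E_1,\dots,E_4)$ divides $T$ into four sets of finite perimeter. Points of $E_i$ have label $i$. A point outside $T$ has label $i$ if it projects to $F_i$ radially from the centroid.

The area $P(E)$ is the $\mathcal H^2$ measure of the jump set of the labelling in the closed set $T$. Let $V_E$ be the multiplicity-one varifold of this set and $K(E)$ its support. On the interface between labels $i$ and $j$, let $\nu_{ij}$ be the unit normal pointing into label $i$. Let $d(E,G)$ be the volume of the set where $E$ and $G$ differ.

Convergence in $d$ together with convergence of areas is called *strong*. By Reshetnyak's theorem it implies varifold convergence.

**Chains.** Write $\mathbb Z_2\times\mathbb Z_2=\{g_1,\dots,g_4\}$ and give each nonzero element norm $1$. We use flat chains over this group [Fl]. The chain
$$[E]=\sum_i g_i\big(\partial[\![E_i]\!]+[\![F_i]\!]\big)$$
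has mass $P(E)$ and boundary $\mathbf b=\sum_{i<j}(g_i+g_j)[\![F_i\cap F_j]\!]$. Conversely, every finite-mass chain in $T$ with boundary $\mathbf b$ is $[E]$ for a unique $E$: add $\sum g_i[\![F_i]\!]$ and fill the resulting cycle.

**Paired calibrations** [LM1]. Let $\xi_1,\dots,\xi_4$ be continuous divergence-free fields on $T$ with $|\xi_i-\xi_j|\le1$. The sum of interface integrals $\sum_{i<j}\int(\xi_i-\xi_j)\cdot\nu_{ij}$ is independent of $E$. It is at most $P(E)$, with equality exactly when $\nu_{ij}=\xi_i-\xi_j$ almost everywhere.

**First variation.** We consider varifolds $V$, with weight $\mu$, such that for all $\zeta\in C_c^1(\mathbb R^3;\mathbb R^3)$
$$|\delta V(\zeta)|\le h\int|\zeta|\,d\mu+\int_\Gamma|\zeta^\perp|\,d\mathcal H^1. \tag{1}$$
Here $\perp$ denotes the component normal to $\Gamma$; compare [EWW, W2]. A partition satisfying (1) with $h=0$ is an *equilibrium*. A strictly conelike film defines a partition, by pushing forward the chain carried by $K_0$. This partition is an equilibrium by the divergence theorem.

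Call $E$ *$h$-minimizing* if $P(E)\le P(G)+h\,d(E,G)$ for all $G$.

**Lemma 2.1.** *An $h$-minimizing partition satisfies (1).*

*Proof.* Push $[E]$ forward by $\mathrm{id}+\tau\zeta$, add the strip swept out by $\mathbf b$, and apply the nearest-point projection onto $T$. This gives a partition $E_\tau$ with
$$P(E_\tau)\le P(E)+\tau\,\delta V_E(\zeta)+|\tau|\int_\Gamma|\zeta^\perp|+o(\tau).$$
The homotopy formula gives $d(E,E_\tau)\le|\tau|\int|\zeta|\,d\mu+o(\tau)$. Let $\tau\to0$ from both sides. ∎

Note that $E_\tau$ agrees with $(\mathrm{id}+\tau\zeta)(E)$ outside an $O(\tau)$-neighbourhood of $\partial T$.

**Limits.** A *limit* $(T_\infty,E,V)$ will mean the following. Take tetrahedra $T_n'$ converging to an admissible one, points $x_n\in T_n'$, and factors $\lambda_n\ge1$. Let $E_n$ be partitions of $T_n=\lambda_n(T_n'-x_n)$ satisfying (1) with a common $h$. Suppose that, locally, $T_n\to T_\infty$, $E_n\to E$ in $L^1$, and $V_{E_n}\to V$.

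Then $V$ is integral by Allard's compactness theorem [Al1], and it satisfies (1) for the frame of $T_\infty$. Its weight dominates the mass measure of $[E]$, so its support contains that frame.

The ratio $e^{hr}\mu(B_r(x))/\pi r^2$ is nondecreasing as long as $B_r(x)$ meets only edges through $x$, because radial fields are tangent to those edges. Hence densities $\Theta$ and tangent cones exist everywhere. Tangent cones are again limits, and they satisfy (1) with $h=0$.

## 3. Fermat points and the necessity of the angle condition

The directions into $T$ at a vertex form a convex spherical triangle $\Lambda$. Its angles $\delta_i$ at the corners $e_1,e_2,e_3$ are dihedral angles of $T$.

A *Fermat point* is an interior point $q$ at which the arcs $qe_i$ meet at $120^\circ$. Equivalently, it is an interior critical point of $L(y)=\sum_i\operatorname{dist}(y,e_i)$. The three arcs form a *tripod*. Put $\ell_i=\operatorname{dist}(q,e_i)$ and $c_i=\cot\ell_i$. Then $e_i$ is a positive multiple of
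$$w_i=\tau_i+c_iq,$$
where the $\tau_i\perp q$ are unit vectors with sum zero.

**Lemma 3.1.** *If all $\delta_i<120^\circ$, there is exactly one Fermat point, and it minimizes $L$ on $\Lambda$. In particular it depends continuously on $\Lambda$, and $L(q)\le\operatorname{per}\Lambda$.*

*Proof.* Let $q$ be a Fermat point. Put $\sigma_1=\sum c_i$ and $\sigma_2=\sum_{i<j}c_ic_j$. Since $\sum w_i=\sigma_1q$, we have $\sigma_1>0$. Using $w_i\cdot w_j=c_ic_j-\frac12$ for $i\ne j$, we compute
$$\cot\delta_1=\frac{(w_1\times w_2)\cdot(w_1\times w_3)}{|w_1|\,|\det(w_1,w_2,w_3)|}
=\frac{\sigma_2-\frac34-\frac12c_1\sigma_1}{\frac{\sqrt3}{2}\,\sigma_1\sqrt{1+c_1^2}}.$$
Number the corners so that $c_1$ is largest, whence $0<\sigma_1\le3c_1$. The inequality $\cot\delta_1>-1/\sqrt3$ gives
$$\sigma_2>\frac34-\frac{\sigma_1}{2\big(c_1+\sqrt{1+c_1^2}\big)}>0.$$
The Hessian of $L$ at $q$ is $\sum c_i\,(q\times\tau_i)\otimes(q\times\tau_i)$. It has trace $\sigma_1$ and determinant $\frac34\sigma_2$. So every Fermat point is a nondegenerate local minimum.

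On each open side, $-\nabla L$ points strictly inward. Near $e_i$, the derivative of $L$ along the inward bisector direction is at most $1-2\cos(\delta_i/2)+o(1)<0$. So the minimum of $L$ is attained in the interior. Patching $-\nabla L$ with the bisector fields gives an inward field whose zeros are the Fermat points, each of index $1$. By Poincaré–Hopf there is exactly one. ∎

**Proof of necessity in Theorem A(1).** At a vertex of a strictly conelike film, let $q\in\Lambda$ be the direction of the triple curve. The sheets are immersed up to the corner, so the vectors $w_i$ are defined as above. They are independent and $\sum w_i=\sigma_1q$. Hence $q$ is interior and is a Fermat point.

Fix an edge, with dihedral angle $\delta$. The four face angles adjacent to it have sum less than $2\pi$. So at one endpoint the two adjacent face angles $a,b$ satisfy $a+b<\pi$. They are the sides of $\Lambda$ at the corner $e_1$ given by the edge.

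The arc $e_1q$ divides $\delta$ into angles $\alpha,\beta$. The cotangent formula of spherical trigonometry gives
$$\cot a\,\sin\ell_1=\cos\ell_1\cos\alpha-\frac{\sin\alpha}{\sqrt3},$$
and likewise for $b,\beta$. Adding these,
$$0<(\cot a+\cot b)\sin\ell_1=2\cos\frac{\alpha-\beta}2\Big(\cos\ell_1\cos\frac\delta2-\frac1{\sqrt3}\sin\frac\delta2\Big).$$
Thus $\tan(\delta/2)<\sqrt3$. ∎

## 4. Regularity and convergence

The *model cones*, all of multiplicity one, are:

- off the frame: a plane, the triple junction $\mathbb Y$, or the tetrahedral cone $\mathbb T$;
- on an open edge: a half-plane bounded by the line of that edge;
- at a vertex: the cone over the tripod of Lemma 3.1.

**Lemma 4.1** (cf. [EWW, GY]). *Let $V$ satisfy (1) with $h=0$, and have density $\Theta_\infty$ at infinity. Then*
$$2\pi\Theta(y)\le2\pi\Theta_\infty+\sum_{e\not\ni y}\angle_y(e),$$
*where $\angle_y(e)$ is the angle subtended at $y$ by the edge $e$.*

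*Proof.* With $r=|x-y|$, use smooth approximations of
$$\zeta=\big(\max(r,\rho)^{-2}-R^{-2}\big)_+(x-y).$$
Its tangential divergence is at least $2\rho^{-2}1_{B_\rho(y)}-2R^{-2}1_{B_R(y)}$. Also $\int_e|(x-y)^\perp|r^{-2}=\angle_y(e)$. Let $\rho\to0$ and $R\to\infty$. ∎

**Lemma 4.2.** *Let $C\neq0$ be a limit which, together with its domain $T_\infty$, is a cone about $0$, and which satisfies (1) with $h=0$. Then $C$ is a model cone in each of these cases:*

- *(a) $0$ is off the frame and $\Theta(0)<2$;*
- *(b) $0$ lies on an open edge;*
- *(c) $0$ is a vertex and $2\pi\Theta(0)<\pi+\frac12\operatorname{per}\Lambda$.*

Since $\operatorname{per}\Lambda<2\pi$, the bound in (c) holds whenever $2\pi\Theta(0)\le\operatorname{per}\Lambda$.

*Proof.* Away from the frame, the link of $C$ is a locally finite geodesic net with integer multiplicities [AA]. Where the density is below $2$, its arcs have multiplicity one and its junctions are triple, with angles $120^\circ$.

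(a) The density is everywhere below $2$, and the link has length less than $4\pi$. There are ten nets with $120^\circ$ junctions on the sphere (see [Ta]). Only the links of the plane, $\mathbb Y$ and $\mathbb T$ are this short. The next shortest is the triangular prism, of length about $4.3\pi$.

(b) This is a wedge argument of the kind used in [Al2, W2]. Let $\theta$ be the angle about the edge and $R=\partial_\theta$ the rotation field. For a cutoff $\eta\ge0$, the Lipschitz field $\eta(|x|)\,\theta R$ vanishes on the edge, so its first variation is zero. On a cone its tangential divergence is $\eta|R^{\rm tan}|^2/|R|^2$. Hence $R$ is normal to $C$.

So $C$ is a sum of $k\ge1$ half-planes bounded by the edge. Their conormals make angles less than $60^\circ$ with the bisector of the wedge, so their sum has length greater than $k/2$. By (1) it has length at most $1$. Thus $k=1$.

(c) By (b) and Allard's boundary theorem [Al2], exactly one arc of the link ends at each corner $e_i$. For any other $y\in\Lambda$, Lemma 4.1 and the triangle inequality give
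$$2\pi\Theta(y)\le2\pi\Theta(0)+3\pi-L(y)\le 2\pi\Theta(0)+3\pi-\tfrac12\operatorname{per}\Lambda<4\pi .$$
So the link is a finite $120^\circ$ net with three ends, and its junctions are interior to $\Lambda$.

Such a net in an open hemisphere lies in the convex hull of its ends, since no other point of it can be extreme. So each component has at least two ends, and the link is connected.

Consider the complementary region adjacent to a side of $\Lambda$. Suppose it has angles $\alpha,\beta$ at the ends of that side and $m\ge1$ corners at junctions. By Gauss–Bonnet its area is $\alpha+\beta-m\pi/3>0$. Summing over the three sides gives
$$(m_1+m_2+m_3)\frac\pi3<\delta_1+\delta_2+\delta_3<2\pi .$$
So some $m_i=1$, which means that the arcs from two corners meet at a junction. Remove those two arcs. The rest has two ends and is therefore a geodesic segment. So the link is a tripod. ∎

### Regular partitions

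Call $E$ *regular* if each $x\in K(E)$ has a model tangent cone and, near $x$, the set $K(E)$ consists of $C^1$ sheets that are tangent to the flat pieces of that cone and fit together as those pieces do.

For $I\subset\{1,2,3,4\}$ with $|I|\ge2$, let $\Sigma_I(E)$ be the set of points of $T$ all of whose neighbourhoods contain each label of $I$ on a set of positive volume. Adjacent local regions have different labels. So for regular $E$ and $\{i,j,k,l\}=\{1,2,3,4\}$:

- $\Sigma_{1234}$ is the finite set of $\mathbb T$-points;
- $\Sigma_{ijk}$ is a compact $C^1$ one-manifold with boundary $\{v_l\}\cup\Sigma_{1234}$;
- $\Sigma_{ij}$ is a compact $C^1$ surface with corners, bounded by $(F_i\cap F_j)\cup\Sigma_{ijk}\cup\Sigma_{ijl}$.

At each $x\in K(E)$ there are vectors $\xi_1,\dots,\xi_4$, at mutual distance $1$, such that
$$\nu_{ij}(x)=\xi_i-\xi_j\quad\text{for all sheets through }x. \tag{2}$$

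We use the following known regularity theorems.

**(R)** *Suppose integral varifolds $V_n$ with uniformly bounded mean curvature converge to $V$, and $V$ has a multiplicity-one tangent cone $C$ at $x$. In each case below, $V$ and the $V_n$ with $n$ large are $C^{1,\alpha}$ perturbations of $C$ in a fixed neighbourhood of $x$, with uniform bounds.*

- *$C$ is a plane* [Al1].
- *$C=\mathbb Y$* ([Si]; see [CES] for bounded mean curvature).
- *$C=\mathbb T$, and there are $x_n\to x$ with $\Theta_{V_n}(x_n)\ge\Theta_{\mathbb T}$* [CES, Theorems 1.2 and 3.1].
- *$C$ is a half-plane. Here the mean curvature bound is required only off straight boundary lines, contained in the supports and converging to $x+\partial C$* [Al2, Bo].

**Proposition 4.3.** *Let $(T_\infty,E,V)$ be a limit of partitions $E_n$. Suppose $V$ has a model tangent cone at every point of its support. Then $V=V_E$, the partition $E$ is regular, and $E_n$ is regular on any given compact set for large $n$. Moreover:*

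**(C1)** *If $x_n\in\Sigma_I(E_n)$ and $x_n\to x$ along a subsequence, then $x\in\Sigma_I(E)$ and $\nu^n_{ij}(x_n)\to\nu_{ij}(x)$ for $i,j\in I$.*

**(C2)** *Every point of $\Sigma_I(E)$ is a limit of points of $\Sigma_I(E_n)$.*

*Proof.* Near a point outside $\operatorname{spt}V$, the sets $K(E_n)$ are eventually empty by monotonicity. At planar, $\mathbb Y$ and edge points, (R) gives $C^1$ convergence of the sheets. The distinct labels of the local regions then pass to the limit. This proves the claims near such points.

Let $x$ be a $\mathbb T$-point and let $r$ be small. For large $n$, the set $K(E_n)$ is $C^1$-close to $\mathbb T$ near $\partial B_r(x)$. By monotonicity it has density below $2$ in $B_r(x)$. If it had no $\mathbb T$-point there, Lemma 4.2(a) and (R) would make $\Sigma_{123}(E_n)\cap\overline{B_r(x)}$ a compact one-manifold with exactly one boundary point. This is impossible. So (R) applies at $x$ too.

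Now consider a vertex, translated to $0$ for all $n$. Let $C_n\to C$ be the tripod cones of $T_n$ and $T_\infty$. Monotonicity gives $\limsup\Theta_{V_{E_n}}(0)\le\Theta_C$. By Lemmas 3.1 and 4.2(c), for large $n$ the only tangent cone of $V_{E_n}$ at $0$ is $C_n$. Likewise the only tangent cone of $V$ is $C$. In particular $\Theta_{V_{E_n}}(0)\to\Theta_V(0)$.

Let $r_n\to0$ be any sequence. By monotonicity and the convergence of densities, every limit of $r_n^{-1}V_{E_n}$ has constant density ratio $\Theta_C$. It is therefore a cone, and it equals $C$ by Lemma 4.2(c).

Apply (R) on annuli. Given $\varepsilon>0$, we obtain $r_0,n_0$ such that $r^{-1}K(E_n)$ is $\varepsilon$-close to $C$ in $C^1$ on $B_2\setminus B_{1/2}$, for all $r<r_0$ and $n>n_0$. So near $0$ there are exactly three sheets and one triple curve, with tangents uniformly close to those of $C$. For fixed $n$, these tangents converge at $0$ to those of $C_n$, so the sheets are $C^1$ up to the corner. The same holds for $V$. ∎

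**Corollary 4.4.** *The hypothesis of Proposition 4.3 holds whenever $T_\infty$ is a tetrahedron and $V$ satisfies (1) with $h=0$. In particular, every equilibrium in an admissible tetrahedron is regular, and so is every least-area partition.*

*Proof.* Here $\Theta_\infty=0$. Let $y\in T_\infty\setminus\Gamma$. By Crofton's formula, $\sum_e\angle_y(e)$ is $\pi$ times the mean number of edges cut by a plane through $y$. Almost every such plane cuts at most four edges. Choose a barycentric coordinate of $y$ lying in $(0,1)$. The planes through $y$ nearly parallel to the corresponding face cut only three edges. So $\Theta(y)<2$ by Lemma 4.1.

At a vertex, Lemma 4.1 gives $2\pi\Theta\le\operatorname{per}\Lambda$. Now apply Lemma 4.2. ∎

Write $\|\cdot\|_{\rm Lip}$ for the supremum norm plus the Lipschitz constant.

**Lemma 4.5.** *Let $E_n$ and $E$ be regular partitions of tetrahedra $T_n\to T$, satisfying (C1). Suppose every $\Sigma_I(E)$ is nonempty and connected. Then for large $n$ there are homeomorphisms $f_n:K(E)\to K(E_n)$ that respect the sets $\Sigma_I$, are affine on each edge, and satisfy $\|f_n-\mathrm{id}\|_{\rm Lip}\to0$.*

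*Proof.* The partition $E$ has one $\mathbb T$-point $p$, and $\Sigma_{ijk}(E)$ is an arc from $v_l$ to $p$. Orient it in this direction by $\pm\nu_{ij}\times\nu_{jk}$, and use the same formula for $E_n$. Choose a smooth function on $\mathbb R^3$ with positive derivative along the arc. By (C1) this function increases along $\Sigma_{ijk}(E_n)$, which therefore has no closed components.

The labelled tangent cone at a $\mathbb T$-point is determined by the normals $\nu_{ij}$. So by (C1), every $\mathbb T$-point of $E_n$ is a terminal point of $\Sigma_{ijk}(E_n)$. Every component must then start at $v_l$. Hence $\Sigma_{ijk}(E_n)$ is a single arc, and $E_n$ has exactly one $\mathbb T$-point.

Parametrized by the chosen function, suitably rescaled, these arcs converge in $C^1$. This defines $f_n$ on the frame and the triple curves. These curves meet at positive angles, so $f_n-\mathrm{id}$ extends to maps $\beta_n$ on $\mathbb R^3$ with $\|\beta_n\|_{\rm Lip}\to0$.

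Extend $\Sigma=\Sigma_{ij}(E)$ by a collar to a connected noncompact $C^1$ surface $\tilde\Sigma$. Let $\pi$ be a $C^1$ retraction of a neighbourhood onto $\tilde\Sigma$. The map $\psi_n=\pi\circ(\mathrm{id}+\beta_n)|_\Sigma$ is Lipschitz-close to the identity, so it is an embedding.

By (C1), $\pi_n=\pi|_{\Sigma_{ij}(E_n)}$ is an orientation-preserving immersion. It maps the boundary bijectively onto $\psi_n(\partial\Sigma)$. Its degree is therefore $1$ in the interior of $\psi_n(\Sigma)$ and $0$ outside $\psi_n(\Sigma)$. As $\pi_n$ is open at interior points, it is a bijection onto $\psi_n(\Sigma)$.

Put $f_n=\pi_n^{-1}\circ\psi_n$ on $\Sigma$. Its differential converges to the identity in $L^\infty$ by (C1). Intrinsic and Euclidean distances on $K(E)$ are comparable, and the claim follows. ∎

Call a regular partition *conelike* if $\Sigma_{1234}$ is a point, each $\Sigma_{ijk}$ is an arc, and each $\Sigma_{ij}$ is a disc. A *parametrization* of it is a bi-Lipschitz map $K_0\to K(E)$ that respects the $\Sigma_I$ and is affine on the edges.

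Each sheet is a $C^1$ disc with three corners, of angles in $(0,\pi)$. Such a disc is $C^1$ diffeomorphic to a triangle, with any prescribed regular parametrization of its sides. So there is a *$C^1$ parametrization*, meaning one that is a $C^1$ immersion on each closed triangle. Thus, in admissible tetrahedra, conelike equilibria are exactly the strictly conelike films.

## 5. The space of films along a path

Let $T$ be admissible. Up to similarity, $T=AT_0$ with $A$ symmetric, positive definite and of determinant $1$. Put $M_t=(1-t)I+tA^{-2}$. Let $A_t$ be the multiple of $M_t^{-1/2}$ with determinant $1$, and set $T_t=A_tT_0$ for $0\le t\le1$.

Every $T_t$ is admissible. To see this, scale the outer normals $m_i$ of $T_0$ so that $|A^{-1}m_i|=1$. For $i\ne j$ we have $m_i\cdot m_j<0$ and $A^{-1}m_i\cdot A^{-1}m_j<\frac12$. The outer normals $n_i=M_t^{1/2}m_i$ of $T_t$ therefore satisfy
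$$n_i\cdot n_j<t/2\le\tfrac12|n_i||n_j|.$$

We identify partitions and parametrizations in $T_t$ with those in $T_0$ by $A_t$, and write $P_t$ for the area measured in $T_t$. Let
$$\mathcal S=\{(t,E): E\text{ is a conelike equilibrium in }T_t\},$$
with the topology of strong convergence.

**Lemma 5.1.** *$\mathcal S$ is compact. Its only element with $t=0$ is the partition $E^0$ defined by $K_0$, which minimizes $P_0$.*

*Proof.* Taking $\zeta=x$ in (1) gives
$$2P_t(E)\le\int_{\Gamma_t}|x^\perp|. \tag{3}$$
So every sequence in $\mathcal S$ has a subsequence with a limit. By Corollary 4.4 the limit is a regular equilibrium and the convergence is strong. By (C1) and (C2), its sets $\Sigma_I$ are Hausdorff limits of nonempty connected sets. By Lemma 4.5 it is conelike.

For $t=0$, the right side of (3) equals $2\mathcal H^2(K_0)$. The cone $K_0$ is calibrated by the constant vectors (2) at its centre. So it minimizes $P_0$, and every equilibrium in $T_0$ is calibrated by the same vectors. Each sheet of a conelike equilibrium then lies in the plane of the corresponding sheet of $K_0$. This forces it to be $E^0$. ∎

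## 6. Convexity after penalization

Let $\mathcal W$ be the space of Lipschitz maps $K_0\to\mathbb R^3$ vanishing on $\Gamma_0$, and let $\|\cdot\|$ be the $H^1$ norm. Under our identification, all parametrizations belong to $\mathrm{id}+\mathcal W$. We first remove the freedom to reparametrize.

**Lemma 6.1.** *Let $X$ be a $C^1$ parametrization of a conelike partition, with unit normal $\nu$. There is a linear subspace $\mathcal G\subset\mathcal W$ with the following properties.*

*(a) For $W\in\mathcal G$,*
$$\|W\|_{L^2}\le C\|\nu\cdot W\|_{L^2},\qquad \|\nabla W\|_{L^2}\le C\big(\|\nu\cdot\nabla W\|_{L^2}+\|W\|_{L^2}\big).$$

*(b) For each $\eta>0$ there is $\eta'>0$ such that every parametrization $X'$ with $\|X'-X\|_{\rm Lip}<\eta'$ has a reparametrization $X''\in X+\mathcal G$ with $\|X''-X\|_{\rm Lip}<\eta$.*

*Proof.* **Folding.** Let $\Delta=\{(a,b):0\le b\le a,\ a+b\le1\}$. Identify $W$ with the map $\Delta\to\mathsf W=(\mathbb R^3)^{12}$ whose components are
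$$W_{ij}(a,b)=W(au_i+bu_j),\qquad i\ne j.$$
Continuity on $K_0$ amounts to two boundary conditions:

- on side 1, where $b=0$, the values lie in $\mathsf W_1=\{w: w_{ij}\text{ is independent of }j\}$;
- on side 2, where $a=b$, they lie in $\mathsf W_2=\{w:w_{ij}=w_{ji}\}$.

Let $\mathsf Z=\{z\in\mathsf W:z_{ij}\in\operatorname{span}(u_i,u_j)\}$ and $\mathsf Z_m=\mathsf Z\cap\mathsf W_m$. Call $Z\in\mathcal W$ *tangent* if it takes values in $\mathsf Z$. A tangent field is tangent to each segment $[0,u_i]$ and vanishes at $0$. So if it has small Lipschitz norm, $\mathrm{id}+Z$ is a bi-Lipschitz map of each $S_{ij}$ onto itself.

The differentials of $X$ on the twelve half-triangles define injective linear maps $D(x):\mathsf Z\to\mathsf W$, continuous in $x\in\Delta$. On side $m$ we have $D(x)^{-1}\mathsf W_m=\mathsf Z_m$. For $m=1$ this holds because the three tangent planes along a triple curve meet exactly in its tangent line.

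At the corner $x=0$ we also have
$$D\mathsf Z\cap(\mathsf W_1+\mathsf W_2)=D\mathsf Z_1+D\mathsf Z_2. \tag{4}$$
To prove this, let $\gamma_i$ be the directions of the triple curves at $X(0)$. Suppose $w_i+w'_{ij}\in\operatorname{span}(\gamma_i,\gamma_j)$ for all $i\ne j$, with $w'_{ij}=w'_{ji}$. Then $w_i-w_j\in\operatorname{span}(\gamma_i,\gamma_j)$, so the four lines $w_i+\mathbb R\gamma_i$ meet pairwise. No three of the $\gamma_i$ are coplanar, so the lines have a common point $c$. The splitting $(w_i-c)+(w'_{ij}+c)$ proves (4).

By (4), the three subspaces $D\mathsf Z,\mathsf W_1,\mathsf W_2$ are spanned by subsets of one basis of $\mathsf W$. Any two subspaces have this property automatically. Hence, for each $x\in\Delta$, the map $D(x)$ has a left inverse taking $\mathsf W_m$ into $\mathsf Z_m$ for every side $m$ containing $x$.

Patch these left inverses by a partition of unity. We obtain a Lipschitz family $\Pi(x):\mathsf W\to\mathsf Z$ with
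$$|\Pi D-I|\le\tfrac14\ \text{ on }\Delta,\qquad \Pi\,\mathsf W_m\subset\mathsf Z_m\ \text{ on side }m .$$
Thus $\Pi$ maps $\mathcal W$ to tangent fields. Put $\mathcal G=\{W\in\mathcal W:\Pi W=0\}$.

**Proof of (a).** The kernel of $w\mapsto\nu\cdot w\in\mathbb R^{12}$ is $D\mathsf Z$, on which $\Pi$ is injective. So $|w|\le C(|\nu\cdot w|+|\Pi w|)$ uniformly on $\Delta$. Apply this to $W$, and to its derivatives using $\Pi\nabla W=-(\nabla\Pi)W$.

**Proof of (b).** On tangent fields with $|Z|\le\alpha$ and $|\nabla Z|\le\beta$, consider
$$\mathcal T Z=Z-\Pi\big(X'\circ(\mathrm{id}+Z)-X\big).$$
Let $\omega$ be a modulus of continuity for $dX$ on the triangles, and put $\kappa=\eta'+\omega(\alpha)+\alpha$. Then
$$\|\mathcal TZ-\mathcal T\tilde Z\|_\infty\le(\tfrac14+C\kappa)\|Z-\tilde Z\|_\infty,$$
$$\|\mathcal T0\|_\infty\le C\eta',\qquad\|\nabla\mathcal TZ\|_\infty\le\tfrac14\beta+C\kappa .$$
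Choose $\beta$, then $\alpha$, then $\eta'$ small. Then $\mathcal T$ is a contraction of this set, which is complete in the supremum norm. For its fixed point $Z$, take $X''=X'\circ(\mathrm{id}+Z)$. ∎

### The penalized functional

Fix a sequence $\phi_k=(\phi_{k,1},\dots,\phi_{k,4})$ that is dense in $C_c^\infty(\operatorname{int}T_0)^4$ for the supremum norm. For an integer $N$ and $a\in\mathbb R^N$, define
$$\Phi_k(E)=\sum_i\int_{E_i}\phi_{k,i},\qquad\Phi=(\Phi_1,\dots,\Phi_N),\qquad\mathcal F_{t,a}=P_t+\frac N2|\Phi-a|^2 .$$

These functionals can be written in terms of a parametrization $X$. For $P_t$ we use the area integral of $A_tX$. For $\Phi_k$, choose smooth forms with $d\omega_{k,i}=\phi_{k,i}\,d\mathrm{vol}$. Stokes' theorem gives
$$\Phi_k=\text{const}+\sum_i\int_{U_i}X^*\omega_{k,i},$$
where $U_i$ is the oriented disc formed by the three sheets of $K_0$ bounding $E^0_i$. We use these formulas for all nearby $X\in\mathrm{id}+\mathcal W$. They give
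$$\Phi(X+W)-\Phi(X)=\Phi'(X)W+O(\|W\|^2) \tag{5}$$
on Lipschitz-bounded sets. Here $\Phi_k'(X)W$ is the sum over the sheets of the integrals of $(\phi_{k,j}-\phi_{k,i})\,W\cdot\nu_{ij}$.

Call $E$ *critical* for $\mathcal F_{t,a}$ if, for all $\zeta$ and computing in $T_t$,
$$\Big|\delta V_E(\zeta)+N\sum_{k\le N}(\Phi_k(E)-a_k)\sum_i\int_{E_i}\operatorname{div}(\phi_{k,i}\zeta)\Big|\le\int_{\Gamma_t}|\zeta^\perp| .$$
We record three facts.

- A critical partition satisfies (1) with $h=C_N|\Phi(E)-a|$. When $a=\Phi(E)$, being critical means being an equilibrium.
- A $d$-local minimizer of $\mathcal F_{t,a}$ is critical, by the construction in Lemma 2.1.
- If $X$ parametrizes a critical partition, then $\mathcal F_{t,a}'(X)W=0$ for all $W\in\mathcal W$. To see this, extend $W\circ X^{-1}$ to a Lipschitz field and mollify. The compositions with $X$ converge to $W$ weakly-$*$ in $W^{1,\infty}$, and the boundary term tends to zero.

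**Lemma 6.2.** *Let $(t_0,E)\in\mathcal S$ have $C^1$ parametrization $X$. There are $N_0,c,\eta>0$ with the following property. Let $N\ge N_0$ and $|t-t_0|<\eta$, and let $X_0,X_1\in X+\mathcal G$ be within $\eta$ of $X$ in Lipschitz norm. Then $W=X_1-X_0$ satisfies*
$$P_t(X_1)-P_t(X_0)-P_t'(X_0)W+\frac N2|\Phi(X_1)-\Phi(X_0)|^2\ge c\|W\|^2. \tag{6}$$

*Proof.* We compute in $T_{t_0}$; Lemma 6.1(a) is unaffected by this linear change. In oriented coordinates on each triangle, the second derivative of area at $X$ is
$$Q(W)=\int\frac{|(\partial_1W\times \partial_2X+\partial_1X\times \partial_2W)^{\rm tan}|^2}{|\partial_1X\times \partial_2X|}+2\int\nu\cdot(\partial_1W\times \partial_2W).$$
The first integral is at least $c\|\nu\cdot\nabla W\|_{L^2}^2$.

By (2) and a partition of unity, there are smooth fields $\xi_i$ with $|\nu_{ij}-(\xi_i-\xi_j)|\le\varepsilon$ on $\Sigma_{ij}$. Up to an error $C\varepsilon\|W\|^2$, the second term equals
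$$\pm2\sum_i\int_{U_i}(\xi_i\circ X)\cdot(\partial_1W\times \partial_2W).$$
The components of $\partial_1W\times\partial_2W$ are Jacobians, and $W=0$ on $\partial U_i$. Integration by parts bounds this sum by $C_\varepsilon\|W\|_{L^2}\|W\|$. With Lemma 6.1(a), we obtain
$$Q(W)\ge c\|W\|^2-C\|W\|_{L^2}^2\qquad(W\in\mathcal G). \tag{7}$$

We claim that for some $N_0$,
$$Q(W)+N_0\sum_{k\le N_0}(\Phi'_k(X)W)^2\ge\|W\|^2/N_0\qquad(W\in\mathcal G).$$
Otherwise take a counterexample $W_n$ of norm $1$ for each $N_0=n$. A subsequence converges in $L^2$ to some $W$ with $\Phi_k'(X)W=0$ for all $k$.

The open sheets lie in the interior of the tetrahedron. Indeed, one touching a face would lie in that face by the maximum principle, and so would its triple curves; but $\mathbb Y$ lies in no half-space. The density of the $\phi_k$ now gives $\nu\cdot W=0$. By Lemma 6.1(a), $W_n\to0$ in $L^2$. Since $Q(W_n)<1/n$, this contradicts (7).

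For small $\eta$, the form $P_t''$ along the segment $[X_0,X_1]$ is close to $Q$ as a form on $H^1$. Similarly $\Phi_k'$ is close to $\Phi_k'(X)$ for $k\le N_0$. Taylor's formula gives (6) for $N=N_0$. The left side of (6) increases with $N$. ∎

**Proposition 6.3.** *For all sufficiently large $N$, the following hold.*

*(a) The map $(t,E)\mapsto(t,\Phi(E))$ is injective on $\mathcal S$.*

*(b) Let $(t,E)\in\mathcal S$ and $(t_n,a_n)\to(t,\Phi(E))$. Let $E_n$ and $G_n$ be regular partitions of $T_{t_n}$, both converging to $E$ in the sense of (C1). Suppose $E_n$ is critical for $\mathcal F_{t_n,a_n}$. Then for large $n$, either $G_n=E_n$ or*
$$\mathcal F_{t_n,a_n}(G_n)>\mathcal F_{t_n,a_n}(E_n).$$

*Proof.* For each point of $\mathcal S$, take $t_0,X,N_0,\eta$ from Lemma 6.2 and $\eta'$ from Lemma 6.1(b). By Proposition 4.3 and Lemma 4.5, the point has an open neighbourhood $\mathcal U\subset\mathcal S$ whose members satisfy $|t-t_0|<\eta$ and have parametrizations at distance less than $\eta'$ from $X$. Cover $\mathcal S$ by finitely many such sets, and take $N$ at least as large as all their $N_0$.

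(a) Suppose two members of one $\mathcal U$ have the same $t$ and the same $\Phi$. Parametrize them in $X+\mathcal G$, and add (6) to the same inequality with $X_0,X_1$ interchanged. This gives $W=0$.

The pairs with equal $t$ that lie in no common $\mathcal U$ form a compact set. Each such pair is separated by some $\Phi_k$. So all of them are separated by $\Phi$ once $N$ is large.

(b) Choose $\mathcal U\ni(t,E)$. By Lemma 4.5, $\Phi(E_n)\to\Phi(E)$. By Lemmas 4.5 and 6.1(b), for large $n$ the partitions $E_n$ and $G_n$ have parametrizations $X_0$ and $X_1$ to which (6) applies. Using (5) and $\mathcal F_{t_n,a_n}'(X_0)W=0$, we get
$$\mathcal F_{t_n,a_n}(G_n)-\mathcal F_{t_n,a_n}(E_n)\ge\big(c-C_N|\Phi(E_n)-a_n|\big)\|W\|^2 .$$
The coefficient is positive for large $n$. ∎

## 7. Local minimality

Fix $N$ as in Proposition 6.3.

**Proposition 7.1.** *If $(t,E)\in\mathcal S$, then $E$ is a strict $d$-local minimizer of $\mathcal F=\mathcal F_{t,\Phi(E)}$ among all partitions.*

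*Proof.* We work in $T_t$ and write $P=P_t$.

**Step 1: $E$ is $h$-minimizing for some $h$.** Let $G_n$ minimize $P+n\,d(\cdot,E)$. We first show that $G_n$ is regular for large $n$ and converges to $E$ in the sense of (C1).

Take any points $x_n\in K(G_n)$ and pass to a subsequence with $x_n\to x$. Rescale by $y\mapsto n(y-x_n)$. Since $E$ is regular, its rescalings subconverge to a partition $C$ of the limit domain. The interface of $C$ is empty or a translate of a model cone, and its normals are among the $\nu_{ij}(x)$. By (2), $C$ is calibrated by constant vectors. So $C$ minimizes area under compactly supported changes.

The rescaled $G_n$ are $1$-minimizing. By the usual cut-and-paste compactness argument for almost minimizers, they subconverge locally, in $L^1$ and as varifolds, to a partition $G$. This $G$ minimizes $P+d(\cdot,C)$ under compactly supported changes.

Let $m(R)$ be the volume of $\{G\ne C\}\cap B_R$. Exchanging $G$ and $C$ inside $B_R$ gives, for almost every $R$,
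$$P(G;B_R)+m(R)\le P(C;B_R)+m'(R),$$
$$P(C;B_R)\le P(G;B_R)+m'(R).$$
Hence $m\le2m'$. A nonzero $m$ would grow exponentially, whereas $m(R)\le\frac43\pi R^3$. So $G=C$.

By Lemma 2.1 and Proposition 4.3, $G_n$ is regular near $x_n$ for large $n$. If $x_n\in\Sigma_I(G_n)$, then $0\in\Sigma_I(C)$, so $x\in\Sigma_I(E)$ and $\nu^n_{ij}(x_n)\to\nu_{ij}(x)$. The points and the subsequence were arbitrary, so regularity and (C1) follow.

Now apply Proposition 6.3(b) with $E_n=E$. Since $\Phi$ is Lipschitz for $d$, we obtain for large $n$
$$P(G_n)+C_N\,d(G_n,E)^2\ge P(E)\ge P(G_n)+n\,d(G_n,E).$$
As $d$ is bounded, $G_n=E$ for large $n$. This proves Step 1.

**Step 2.** Suppose there are $H_n\neq E$ with $\varepsilon_n=d(H_n,E)\to0$ and $\mathcal F(H_n)\le\mathcal F(E)$. Let $G_n$ minimize
$$\mathcal F(G)+(h+1)\big(d(G,E)-\varepsilon_n\big)_+ .$$
We may take $G_n\ne E$, because if $E$ is a minimizer then so is $H_n$.

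We have $P(G_n)\le\mathcal F(G_n)\le\mathcal F(E)=P(E)$. Step 1 gives $d(G_n,E)\le(h+1)\varepsilon_n$. So $G_n\to E$ strongly. The $G_n$ are $h'$-minimizing for a fixed $h'$. By Lemma 2.1 and Proposition 4.3 they are eventually regular and satisfy (C1). This contradicts Proposition 6.3(b). ∎

**Proof of Theorem A(2).** By Section 3, $T$ is admissible. So the film defines an element $(1,E)\in\mathcal S$.

Fix $x\in T$. Sections 6 and 7 remain valid if the $\phi_k$ are chosen to be dense only among the test functions vanishing near $x$. Then $\phi_1,\dots,\phi_N$ all vanish on some ball about $x$. By Proposition 7.1, there is $r(x)>0$ such that $P(E)\le P(G)$ whenever $G=E$ outside $B_{r(x)}(x)$.

By compactness, choose $\delta$ so that each ball of radius $\delta$ meeting $T$ lies in one of the balls $B_{r(x)}(x)$. Let $\varphi$ be as in the theorem; we may assume its ball meets $T$. The chain $\varphi_\#[E]$ has boundary $\mathbf b$. Its mass is at most $\mathcal H^2(\varphi(K))$, since every coefficient has norm at most $1$. Project it onto $T$. This gives a partition $G$ that equals $E$ outside one of those balls and has $P(G)\le\mathcal H^2(\varphi(K))$. ∎

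## 8. Existence

We now prove sufficiency in Theorem A(1).

Let $\mathcal M$ be the set of triples $(t,a,E)$ with $E$ critical for $\mathcal F_{t,a}$, metrized by convergence of $(t,a)$ and strong convergence of $E$. Regard $\mathcal S$ as the compact subset of triples $(t,\Phi(E),E)$ with $(t,E)\in\mathcal S$.

**Local uniqueness.** There is a neighbourhood $\mathcal N$ of $\mathcal S$ in $\mathcal M$ that consists of conelike partitions and on which $(t,a,E)\mapsto(t,a)$ is injective.

The first property follows from Proposition 4.3 and Lemma 4.5. If injectivity failed on every neighbourhood, there would be distinct triples $(t_n,a_n,E_n)$ and $(t_n,a_n,G_n)$ converging to points of $\mathcal S$. The two limits coincide by Proposition 6.3(a). Both sequences satisfy (C1) by Proposition 4.3. Applying Proposition 6.3(b) in both directions gives a contradiction.

**Local existence.** Let $(t_0,a_0,E)\in\mathcal S$. By Proposition 7.1, $E$ is the unique minimizer of $\mathcal F_{t_0,a_0}$ on some closed ball $\{d(\cdot,E)\le\rho\}$. For every $(t,a)$, the functional $\mathcal F_{t,a}$ has minimizers on this ball.

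As $(t,a)\to(t_0,a_0)$, the minimum values converge. By compactness and lower semicontinuity, the minimizers converge strongly to $E$. So for $(t,a)$ near $(t_0,a_0)$ they lie in the interior of the ball, are critical, and give triples in $\mathcal N$. By local uniqueness there is only one minimizer. The same compactness argument then shows that it depends continuously on $(t,a)$.

These local families agree on overlaps, again by local uniqueness. We obtain a relatively open set $O\subset[0,1]\times\mathbb R^N$ containing the projection of $\mathcal S$, and a continuous family $E(t,a)$ on $O$ with $(t,a,E(t,a))\in\mathcal N$.

**The degree.** Define
$$\Psi_t(a)=a-\Phi(E(t,a)),\qquad(t,a)\in O .$$
At a zero of $\Psi$, the partition $E(t,a)$ is a conelike equilibrium. Conversely, by local uniqueness, every element of $\mathcal S$ gives a zero. So the zero set is the projection of $\mathcal S$, which is a compact subset of $O$. By homotopy invariance, the Brouwer degree of $\Psi_t$ on the slice $O_t$ does not depend on $t$.

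By Lemma 5.1, the only zero at $t=0$ is $a_0=\Phi(E^0)$. For $a$ near $a_0$, put
$$g(a)=\min\{\mathcal F_{0,a}(G):d(G,E^0)\le\rho\}.$$
Comparing the minimizers at $a$ and $a'$ gives
$$g(a')-g(a)\le N\Psi_0(a)\cdot(a'-a)+\tfrac N2|a'-a|^2,$$
and the same with $a$ and $a'$ interchanged. Since $\Psi_0$ is continuous, $g$ is $C^1$ and $\nabla g=N\Psi_0$. Moreover $g\ge P_0(E^0)=g(a_0)$, because $E^0$ minimizes area.

The gradient of a $C^1$ function has index $1$ at an isolated critical point that is a local minimum [Am]. So the degree is $1$ for every $t$. Hence $\Psi_1$ has a zero, and $T=T_1$ is spanned by a strictly conelike film. This completes the proof of Theorem A. ∎

## 9. Proof of Theorem B

We use the following facts from [Hu, §3.1], valid for $3s^2+3t^2+2st<2$. The film consists of three parts:

- the graph of a function $f(x,y)$, even in $x$ and in $y$, over the rhombus onto which $T_{st}$ projects;
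- a flat sheet in $\{x=0\}$ above the graph;
- a flat sheet in $\{y=0\}$ below the graph.

Over the quarter $D$ of the rhombus where $x\ge0\ge y$, the graph is minimal and its upward unit normal $n$ is continuous. The stereographic image of $n$ lies in both discs $|z-2|\le\sqrt3$ and $|z-2i|\le\sqrt3$. This says that $n_1\ge\frac12$ and $n_2\ge\frac12$. Both inequalities are strict in the interior of $D$. Also $n_1=\frac12$ on $\{x=0\}$ and $n_2=\frac12$ on $\{y=0\}$.

**Minimality.** On $D\times\mathbb R$ set $w=n(x,y)-(\frac12,\frac12,0)$. Extend $w$ equivariantly by the two reflections. It is continuous, and it is divergence free by the minimal surface equation.

Label the upper faces $1$ (where $x>0$) and $2$, and the lower faces $3$ (where $y<0$) and $4$. Put
$$\xi_1=w+(\tfrac12,0,0),\qquad \xi_2=w-(\tfrac12,0,0),\qquad\xi_3=(0,-\tfrac12,0),\qquad \xi_4=(0,\tfrac12,0).$$
Then $|\xi_1-\xi_2|=|\xi_3-\xi_4|=1$. Each of the other four differences has squared length at most
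$$(|w_1|+\tfrac12)^2+(|w_2|+\tfrac12)^2+w_3^2=1 .$$
On every sheet of Huff's film, $\nu_{ij}=\xi_i-\xi_j$. So the film has least area.

**Uniqueness.** Any other minimizer is calibrated by the same fields. Over the interior of $D$, extend it by label $1$ above the tetrahedron and label $3$ below. There, among the four differences between upper and lower labels, only $\xi_1-\xi_3=n$ has length $1$.

So the union of regions $1$ and $2$ has inner normal $n$, and is therefore the region above the graph of $f+\text{const}$. The constant is zero, because the graph must stay in $T_{st}$ near the slanted edge. The remaining interfaces are vertical. So the label is $1$ above the graph and $3$ below it. The other three quarters are the same, and the minimizer is Huff's film.

**Nearby tetrahedra.** Let $T_n\to T_{st}$. Least-area partitions of $T_n$ converge strongly to the unique minimizer in $T_{st}$. Since $T_{st}$ is admissible, that minimizer is regular by Corollary 4.4, and it is conelike. The minimizers in $T_n$ are equilibria by Lemma 2.1. By Proposition 4.3 and Lemma 4.5, they are conelike for large $n$. ∎

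## References

- [AFM] E. Acerbi, N. Fusco, M. Morini, *Minimality via second variation for a nonlocal isoperimetric problem*, Comm. Math. Phys. 322 (2013).
- [Al1] W. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972).
- [Al2] W. Allard, *On the first variation of a varifold: boundary behavior*, Ann. of Math. 101 (1975).
- [AA] W. Allard, F. Almgren, *The structure of stationary one dimensional varifolds with positive density*, Invent. Math. 34 (1976).
- [Am] H. Amann, *A note on degree theory for gradient mappings*, Proc. Amer. Math. Soc. 85 (1982), 591–595.
- [BPP] G. Bellettini, M. Paolini, F. Pasquarelli, *Triple covers and a non-simply connected surface spanning an elongated tetrahedron and beating the cone*, Interfaces Free Bound. 20 (2018), 407–436.
- [Bo] T. Bourni, *Allard-type boundary regularity for $C^{1,\alpha}$ boundaries*, arXiv:1008.4728.
- [CL] M. Caselli, Z. Lihn, *Tetrahedral points and classification of Almgren-minimizing sets in $\mathbb R^3$*, arXiv:2610.24362.
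- [CiL] M. Cicalese, G. P. Leonardi, *A selection principle for the sharp quantitative isoperimetric inequality*, Arch. Ration. Mech. Anal. 206 (2012).
- [CES] M. Colombo, N. Edelen, L. Spolaor, *The singular set of minimal surfaces near polyhedral cones*, J. Differential Geom. 120 (2022). Numbering as in arXiv:1709.09957.
- [DG] C. De Lellis, F. Glaudo, *Boundary Plateau Laws I, II*, arXiv:2610.37559, arXiv:2610.37560.
- [EWW] T. Ekholm, B. White, D. Wienholtz, *Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$*, Ann. of Math. 155 (2002).
- [Fl] W. Fleming, *Flat chains over a finite coefficient group*, Trans. Amer. Math. Soc. 121 (1966).
- [GY] R. Gulliver, S. Yamada, *Area density and regularity for soap film-like surfaces spanning graphs*, Math. Z. 253 (2006).
- [Hu] R. Huff, *Conelike soap films spanning tetrahedra*, Trans. Amer. Math. Soc. 362 (2010), 5063–5081; arXiv:0809.0434.
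- [LM1] G. Lawlor, F. Morgan, *Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms*, Pacific J. Math. 166 (1994), 55–83.
- [LM2] G. Lawlor, F. Morgan, *Curvy slicing proves that triple junctions locally minimize area*, J. Differential Geom. 44 (1996), 514–528.
- [Si] L. Simon, *Cylindrical tangent cones and the singular set of minimal submanifolds*, J. Differential Geom. 38 (1993).
- [Ta] J. Taylor, *The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces*, Ann. of Math. 103 (1976), 489–539.
- [TT] F. Tomi, A. Tromba, *Extreme curves bound embedded minimal surfaces of the type of the disc*, Math. Z. 158 (1978).
- [W1] B. White, *A strong minimax property of nondegenerate minimal submanifolds*, J. Reine Angew. Math. 457 (1994).
- [W2] B. White, *Mean curvature flow with boundary*, Ars Inven. Anal. (2021).
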